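\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOh}{\widehat{\mathcal{O}}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Bn}{\mathfrak{B}_{0}}
\newcommand{\Bh}{\widehat{\mathfrak{B}}_{0}}
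\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sG}{{\mathsf G}}

\begin{document}

\title{The braid relations on $B$-sheets in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety with an action of a connected reductive group $G$, over an algebraically closed field of characteristic $p\ge0$. Knop attached to each simple root an involution of the set $\Bn(X)$ of Borel-stable subvarieties of maximal complexity. By a theorem of Knop and Pezzini, these involutions define an action of the Weyl group $W$ if $p\ne2$. We remove the restriction on $p$ in two ways. First, $W$ always acts on a finite set of double covers of the elements of $\Bn(X)$. Second, we determine exactly where the braid relations fail on $\Bn(X)$ itself. All failures come from five subgroups of groups of rank two in characteristic $2$. There, the relation $(s_\alpha s_\beta)^m=1$ has to be replaced by $(s_\alpha s_\beta)^{m(m-1)}=1$, and this exponent is optimal.
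\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of characteristic $p$, let $B$ be a Borel subgroup, and let $X$ be an irreducible $G$-variety. A closed irreducible $B$-stable subvariety $Y\subseteq X$ has a \emph{complexity} $c(Y)=\operatorname{trdeg}\Bbbk(Y)^B$. One always has $c(Y)\le c(X)$, and equality holds for only finitely many $Y$ (see \cite{Vi86} and \cite{Kn95}). These form the set
\[
\Bn(X):=\{Y\mid c(Y)=c(X)\}.
\]
If $X$ is spherical, i.e.\ $c(X)=0$, it is in bijection with the set of $B$-orbits.

Knop \cite{Kn95} defined an involution $s_\alpha$ of $\Bn(X)$ for each simple root $\alpha$. He proved that these give an action of the Weyl group $W$ if $p=0$, or if $p\ne2$ and $X$ is spherical, and he found a counterexample for $p=2$. Knop and Pezzini \cite{KP15} obtained the $W$-action for all $X$ and all $p\ne2$ by inspecting the connected subgroups of the groups of rank two. For spherical varieties there is a substitute in characteristic $2$, also due to Knop: $W$ acts on the equivariant double covers of the $B$-orbits. Sanderson \cite{Sa25} has made this action explicit for quadratic forms.

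In this paper we treat all $X$ and all $p$. We first extend the action on double covers to arbitrary complexity (Theorem~\ref{thm:covers}). The proof needs no classification, and for $p\ne2$ it yields the theorem of \cite{KP15}. We then find all pairs $(X,Y)$ for which a braid relation fails at $Y\in\Bn(X)$ (Theorem~\ref{thm:main}). They come from what we call \emph{conic} subgroups. There are two of them in type $\sA_2$, two in type $\sB_2$ and one in type $\sG_2$. On the corresponding homogeneous spaces $s_\alpha s_\beta$ has order $6$, $12$ and $30$, respectively. Both theorems hold already for the generic $B$-orbits in the subvarieties $Y$.

As in \cite{Kn95}, which builds on Lusztig and Vogan \cite{LV83}, we use the Hecke algebra over a finite field $\FF_q$. In positive complexity a Hecke operator may spread one orbit over a whole one-parameter family. Our observation is that this part of the operator has small rank when $q$ is large. It can therefore be discarded at the cost of few orbits. Once the action on double covers is available, it leaves only four numerical possibilities for the failure of a braid relation, and these lead to the conic subgroups.

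In type $\sA_2$ our example is the space of smooth plane conics, for which we claim no novelty; compare \cite{Kn95} and \cite{Sa25}. The actions of parabolic subgroups on affine planes which produce the other examples occur in \cite[\S3]{Kn14}. That paper also discusses a related anomaly of valuation cones in characteristic $2$, discovered by Schalke.

\begin{notation}
We fix a maximal torus $T\subseteq B$. The set of simple roots is $S$, the minimal parabolic subgroup attached to $\alpha\in S$ is $P_\alpha$, and $U_\gamma$ is the root subgroup of a root $\gamma$. The group $\Wt$ is generated by symbols $s_\alpha$, $\alpha\in S$, subject only to $s_\alpha^2=1$.

Stabilizers, kernels and intersections carry their reduced structure. For an algebraic group $H$ we write $H^\circ$, $H^u$, $H'$ and $\pi_0(H)$ for its identity component, unipotent radical, commutator subgroup and group of components. We put ${}^gH=gHg^{-1}$. Finally, $\Aff(2)=\GL(2)\ltimes\Bbbk^2$ is the affine group of the plane.
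\end{notation}

\section{The involutions}\label{s:action}

We begin with a version of Knop's construction for individual orbits. Put $\cX=X\times G/B$ and $\cX_\alpha=X\times G/P_\alpha$. By an \emph{orbit} we mean a $G$-orbit in $\cX$. This is the same as a $B$-orbit in $X$ or, if $X=G/H$, an $H$-orbit in $G/B$. The stabilizers agree in all three pictures, and we pass freely between them.

The fibers $\Lambda=\pi_\alpha^{-1}(x)\cong\PP^1$ of $\pi_\alpha\colon\cX\to\cX_\alpha$ are called \emph{$\alpha$-lines}. The image of $G_x$ in $\Aut\Lambda=\PGL(2)$ determines the \emph{type} of $\Lambda$ and its \emph{special points}:
\[
\begin{array}{cll}
\text{Type}&\text{Image of }G_x&\text{Special points}\\
\noalign{\smallskip}\hline\noalign{\smallskip}
(f)&\text{finite}&\text{none}\\
(g)&\PGL(2)&\text{none}\\
(u)&\text{with non-trivial unipotent radical}&\text{the fixed point }z\\
(t)&\text{a maximal torus}&\text{the fixed points }z_0,z_\infty\text{ of the torus}\\
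(n)&\text{the normalizer of a maximal torus}&\text{the fixed points }z_0,z_\infty\text{ of the torus}
\end{array}
\]
Unless the type is $(f)$, the non-special points $y\in\Lambda$ form a single $G_x^\circ$-orbit, so that
\begin{equation}\label{eq:prod}
G_x=G_x^\circ G_y.
\end{equation}
The involution $s_\alpha$ exchanges $Gz$ and $Gy$ in type $(u)$, exchanges $Gz_0$ and $Gz_\infty$ in type $(t)$, and fixes every other orbit.

For an orbit $O$ let $t(O)$ be the dimension of a maximal torus in the stabilizer of one of its points. This number is constant along a line of type $(u)$. In types $(t)$ and $(n)$ it is larger by one at the special points than elsewhere. In particular, $t$ is $\Wt$-invariant.

A \emph{sign} of an algebraic group $K$ is a homomorphism $\pi_0(K)\to\{\pm1\}\subset\mathbb Z$. A \emph{signed orbit} $[y,\chi]$ is the $G$-conjugacy class of a pair consisting of $y\in\cX$ and a sign $\chi$ of $G_y$. Equivalently, it is an equivariant \'etale double cover of $Gy$, possibly the trivial one. In types $(t)$ and $(n)$ let $\varepsilon$ be the sign of $G_x$ given by its action on $\{z_0,z_\infty\}$. We let $s_\alpha$ perform the exchanges
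\[
\begin{array}{lll}
(u)&[z,\chi]\leftrightarrow[y,\chi|_{G_y}]&\chi\text{ a sign of }G_z=G_x,\\
(t),(n)&[z_0,\chi]\leftrightarrow[z_\infty,\chi]&\chi\text{ a sign of }G_{z_0}=G_{z_\infty},\\
(n)&[y,\chi|_{G_y}]\leftrightarrow[y,(\chi\varepsilon)|_{G_y}]&\chi\text{ a sign of }G_x,
\end{array}
\]
where $y$ is non-special, and fix all other signed orbits. This is well defined, since by \eqref{eq:prod} a sign of $G_x$ is determined by its restriction to $G_y$. Note also that a sign of $G_y$ extends to $G_x$ if and only if it is trivial on $G_y\cap G_x^\circ$.

All these notions are constructible, also in families and compatibly with extensions of $\Bbbk$. Indeed, in a group scheme of finite type over a noetherian base the fibers have a bounded number of geometric components, and the union of the identity components is constructible \cite[\S9.7]{EGA}. So a sign can be encoded by its values on a bounded list of elements. Conditions such as $s_\alpha\xi=\xi'$ then involve finitely many quantifiers over varieties, and Chevalley's theorem applies.

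By Rosenlicht's theorem and noetherian induction, $X$ is a finite disjoint union of irreducible $B$-stable locally closed subsets with geometric quotients. The disjoint union $Q$ of these quotients parametrizes the orbits. It has dimension $c:=c(X)$, and its $c$-dimensional components correspond to the elements of $\Bn(X)$. We call a constructible subset of $Q$ \emph{thin} if its dimension is less than $c$ (if it is empty, in case $c=0$). Since $s_\alpha$ is a bijection of $Q$ with constructible graph, it preserves thinness and induces an involution of $\Bn(X)$.

This is the involution of \cite[\S4]{Kn95} and \cite[\S2]{KP15}, which is defined as follows. Given a $P_\alpha$-stable $Y\in\Bn(X)$, consider all $Z\in\Bn(X)$ with $Z\ne Y=P_\alpha Z$. If there are two of them, they are exchanged. If there is one and it has the same rank as $Y$, it is exchanged with $Y$. Everything else is fixed. Here the rank of $Z$ equals $\dim T-t(O)$ for a general orbit $O$ in $Z$. To compare the two definitions, note that such a $Z$ meets a general $\alpha$-line of $Y$ in a non-empty finite $G_x$-stable set. This excludes type $(g)$, and type $(f)$ would give $c(Z)=c(Y)-1$. So the $Z$ are precisely the subvarieties swept out by special points of general $\alpha$-lines of $Y$, and the definitions agree.

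Fix an algebraically closed extension $\KK$ of $\Bbbk$ of infinite transcendence degree. An orbit $O$ over $\KK$ is \emph{generic} if it lies in no thin set defined over $\Bbbk$. Its closure over $\Bbbk$ is then an element $Y(O)$ of $\Bn(X)$. The generic orbits form a $\Wt$-set, whose quotient by $\Aut(\KK/\Bbbk)$ is $\Bn(X)$. Likewise, the generic signed orbits modulo $\Aut(\KK/\Bbbk)$ form a finite $\Wt$-set $\Bh(X)$.

\begin{theorem}\label{thm:covers}
For every $p$ and every $X$, the action of $\Wt$ on the generic signed orbits factors through $W$. In particular, $W$ acts on $\Bh(X)$.
\end{theorem}

Now let $\alpha\ne\beta$ be simple roots, let $I=\{\alpha,\beta\}$, and let $m$ be the order of $s_\alpha s_\beta$ in $W$. Let $P_I$ be the group generated by $P_\alpha$ and $P_\beta$, let $G_I$ be the adjoint group of $P_I/P_I^u$, and let $B_I\subset G_I$ be the image of $B$. For $x\in X$ we denote by $H(x)$ the image of $(P_I)_x^\circ$ in $G_I$.

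If $p=2$ put
\[
C=\bigl\{v\mapsto gv+(\sqrt{g_{11}g_{12}},\sqrt{g_{21}g_{22}})\ \big|\ g\in\SL(2)\bigr\}\subset\Aff(2).
\]
Assume $m\ge3$ and let $P\subset G_I$ be a maximal parabolic subgroup. In type $\sG_2$ we require the roots of its Levi subgroup to be long. Then there is a natural surjection $\psi\colon P\to\Aff(2)$, described in Lemma~\ref{lemma:psi}. We call the groups $\psi^{-1}(C)$ and their conjugates the \emph{conic subgroups} of $G_I$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Y\in\Bn(X)$. Then $(s_\alpha s_\beta)^m\cdot Y\ne Y$ if and only if a general point $x\in Y$ satisfies
\begin{equation}\tag{$*$}\label{eq:star}
p=2,\quad H(x)\text{ is conic},\quad\text{and }H(x)\cap B_I\text{ contains no non-trivial torus.}
\end{equation}
In that case the cycle of $s_\alpha s_\beta$ through $Y$ has length $m-1$. The same assertions hold for a generic orbit $Bx$ in place of $Y$.
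\end{theorem}

Theorem~\ref{thm:covers} is proved in \S\ref{s:covers}. Theorem~\ref{thm:main} is deduced at the end of \S\ref{s:other} from Propositions~\ref{prop:conic}, \ref{prop:irred} and \ref{prop:other}.

\begin{corollary}\label{cor:order}
Let $p=2$. Then $(s_\alpha s_\beta)^{m(m-1)}$ acts trivially on $\Bn(X)$. In particular, orthogonal simple roots give commuting involutions. For all $G$, $\alpha$ and $\beta$ there is a spherical $X$ such that $s_\alpha s_\beta$ has order exactly $m(m-1)$ on $\Bn(X)$.
\end{corollary}

\begin{proof}
Only the last assertion needs an argument. If $m=2$ take $X=G/B$. Otherwise let $H\subset P_I$ be the preimage of a conic subgroup. By Proposition~\ref{prop:conic}, $P_I/H$ is a spherical $G_I$-variety, so the parabolically induced variety $X=G/H$ is spherical. By the same proposition, $s_\alpha s_\beta$ has cycles of lengths $m-1$ and $m$ on the $B$-orbits in $P_I/H\subseteq X$.
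\end{proof}

\begin{remark}
Genericity cannot be dropped in any characteristic. Let $H$ be the diagonal $\mathbb G_a$ in $\PGL(2)\times\PGL(2)$. Then $m=2$, but $s_\alpha s_\beta$ permutes the three $H$-orbits in $(\PP^1\times\infty)\cup(\infty\times\PP^1)$ cyclically.
\end{remark}

We close this section with a variant of an argument from \cite[\S2]{KP15}.

\begin{lemma}\label{lemma:raise}
Let $X$ be homogeneous and let $O$ be a generic orbit with $Y(O)\ne X$. Then for some $\alpha\in S$ the points of $O$ are special on their $\alpha$-lines.
\end{lemma}

\begin{proof}
Since $Z=Y(O)$ is not $G$-stable, there is $\alpha$ with $Z\ne P_\alpha Z$. We have seen above that $Z$ is then swept out by special points.
\end{proof}

\section{Double covers}\label{s:covers}

In this section we prove Theorem~\ref{thm:covers}. Fix $\alpha\ne\beta$. Let $Q'\subseteq Q$ be the constructible set of orbits underlying a signed orbit $\xi$ with $(s_\alpha s_\beta)^m\xi\ne\xi$. We have to show that $Q'$ is thin, so assume $\dim Q'=c$. After spreading out over a finitely generated subring of $\Bbbk$ and specializing at a general closed point, we may assume that $\Bbbk$ is the algebraic closure of a finite field.

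There are an irreducible variety $V$ of dimension $c$ and morphisms $\phi\colon V\to\cX$ and $g_1,\dots,g_r\colon V\to G$ with the following properties:
\begin{itemize}
\item $v\mapsto G\phi(v)$ maps $V$ to $Q'$, with fibers of bounded cardinality;
\item for all $v$, the $g_i(v)$ lie in $G_{\phi(v)}$ and represent all of its components.
\end{itemize}
To get them, choose a point and such representatives over a geometric generic point of a $c$-dimensional component of $Q'$, and spread out.

Let $Z_\alpha\subseteq\cX_\alpha$ be the set of lines of type $(f)$. Over each $G$-orbit in $Z_\alpha$ lies a one-parameter family of orbits in $\cX$. Hence the orbit space of $Z_\alpha$, constructed in the same way as $Q$, has dimension at most $c-1$. The same holds for $\beta$.

Choose a finite field $\FF_{q_0}$ over which all these data are defined and $G$ is split. Let $e$ bound the number of components of all stabilizers in $\cX$, $\cX_\alpha$ and $\cX_\beta$, and fix a prime $\ell>\max(2,e,q_0)$. In the sequel $q$ runs through the powers of $q_0$ with $q\equiv1\pmod\ell$, and $F$ is the Frobenius map for $\FF_q$.

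Let $M$ be the space of $G^F$-invariant functions $\cX^F\to\FF_\ell$. For $f\in M$ and $x\in\cX_\alpha^F$ let $\Sigma f(x)$ be the sum of $f$ over $\pi_\alpha^{-1}(x)^F$. The Hecke operator is
\[
T_\alpha f=(\Sigma f)\circ\pi_\alpha-f.
\]
By \cite{Iw64} these operators satisfy the braid relations and $(T_\alpha+1)(T_\alpha-q)=0$. Since $q=1$ in $\FF_\ell$, we get
\begin{equation}\label{eq:braid}
(T_\alpha T_\beta)^m=1.
\end{equation}
We define a truncated operator on $M$ by
\[
T'_\alpha f(y)=\begin{cases}-f(y)&\text{if }\pi_\alpha(y)\in Z_\alpha,\\ T_\alpha f(y)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lemma:rank}
Put $D=(T'_\alpha T'_\beta)^m-1$. There is a constant $\kappa$, independent of $q$, such that for all but at most $\kappa q^{c-1}$ of the $F$-stable orbits $O$, the operator $D$ kills every $f\in M$ supported on $O$.
\end{lemma}

\begin{proof}
By Lang's theorem, the rational points of an $F$-stable $G$-orbit form at most $e$ orbits of $G^F$. The image of $T_\alpha-T'_\alpha$ consists of pull-backs of $G^F$-invariant functions supported on $Z_\alpha^F$. So its dimension is at most a constant multiple of $q^{c-1}$. By \eqref{eq:braid}, the same is true for the rank of $D$.

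We use the basis of $M$ given by the characteristic functions of the $G^F$-orbits. A line which is not of type $(f)$ meets at most three $G$-orbits. Hence a row of $T'_\alpha$ has at most $3e$ non-zero entries, and a row of $D$ has at most $(3e)^{2m}+1$. Choose rows of $D$ forming a basis of its row space. Every non-zero column has a non-zero entry in one of them. So $D$ has at most $((3e)^{2m}+1)\operatorname{rank}D$ non-zero columns.
\end{proof}

The Frobenius map acts on signed orbits and commutes with $\Wt$. An $F$-stable signed orbit can be written as $\xi=[y,\chi]$ with $F(y)=y$ and $\chi\circ F=\chi$. We define $f_\xi\in M$, supported on $Gy$, by
\[
f_\xi(gy)=\chi(g^{-1}F(g))\qquad\text{for }gy\in(Gy)^F.
\]
Another choice of $y$ multiplies $f_\xi$ by $\pm1$. By Lang's theorem $g^{-1}F(g)$ takes all values in $G_y$. Since $\ell$ is odd, $\pm f_\xi$ therefore determines $\xi$.

Let $M_j\subseteq M$ consist of the functions supported on orbits with $t\le j$.

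\begin{lemma}\label{lemma:hecke}
The operator $T'_\alpha$ preserves each $M_j$. If $\xi=[y,\chi]$ is $F$-stable and $j=t(Gy)$, then
\[
T'_\alpha f_\xi\equiv\pm f_{s_\alpha\xi}\pmod{M_{j-1}}.
\]
\end{lemma}

\begin{proof}
Both assertions are clear on lines of type $(f)$. We exclude this type and work with $T_\alpha$. Let $\Lambda=\pi_\alpha^{-1}(x)$ be a rational line and put $K=G_x^\circ$.

For the first assertion it suffices to show the following: if $\Lambda$ has type $(t)$ or $(n)$ and its special points are rational, then any $f\in M$ sums to zero over the non-special rational points. The image $A$ of $K$ in $\Aut\Lambda$ is a split torus acting freely on the non-special points, and the kernel of $K\to A$ has at most $e$ components. By Lang's theorem the image of $K^F$ has index at most $e<\ell$ in the group $A^F$ of order $q-1$. So its order is divisible by $\ell$, and the sum vanishes.

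For the second assertion let $y\in\Lambda^F$ and $f=f_\xi$. There are four cases.

\emph{Case 1: $y$ is non-special and $\chi$ does not extend to $G_x$.} Then $\chi$ is non-trivial on $\Gamma=\pi_0(K_y)$. The $K^F$-orbits in $(Ky)^F$ correspond to the $F$-conjugacy classes in $\Gamma$. For $a\in K_y$ write $F_a$ for $F$ followed by conjugation with $a$. On the orbit corresponding to $a$ the function $f$ equals $\chi(a)$, and the stabilizers have order $|\Gamma^{F_a}|\cdot|(K_y^\circ)^{F_a}|$. Since $K_y$ lies in a Borel subgroup, it acts trivially on the torus $K_y^\circ/(K_y^\circ)^u$. So the second factor is a number $b$ independent of $a$. The class of $a$ has $|\Gamma|/|\Gamma^{F_a}|$ elements. Computing in $\mathbb Q$, we get
\[
\Sigma f(x)=\frac{|K^F|}{b\,|\Gamma|}\sum_{a\in\Gamma}\chi(a)=0.
\]
This applies to every choice of the rational base point $y$. Hence $\Sigma f=0$ and $T_\alpha f=-f$.

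\emph{Case 2: $y$ is non-special and $\chi$ extends to $G_x$.} The extension is unique, hence $F$-invariant. By the formula for $f_\xi$ it defines a function $h$ on $(Gx)^F$, and $f=h\circ\pi_\alpha$ on $(Gy)^F$. Thus $\Sigma f=\nu h$, where $\nu$ counts the non-special rational points of a line.

In type $(g)$ we have $\nu=q+1=2$, so $T_\alpha f=f$. In type $(u)$ we have $\nu=q=1$. So $T_\alpha f$ vanishes on $Gy$ and equals $h\circ\pi_\alpha$ on $Gz$, as required. In types $(t)$ and $(n)$ we have $\nu=q-\eta$, where $\eta$ is $1$ or $-1$ according as $F$ fixes or exchanges the special points of the line. Hence $T_\alpha f=-(\eta\circ\pi_\alpha)f$. We conclude because $\eta(gx)=\eta(x)\,\varepsilon(g^{-1}F(g))$, and $\varepsilon$ is trivial in type $(t)$.

\emph{Case 3: $y=z$ in type $(u)$.} Now $G_y=G_x$, and $\Sigma f$ is the function $h$ defined by $\chi$. So $T_\alpha f$ vanishes at the special points and equals $h\circ\pi_\alpha$ at the others.

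\emph{Case 4: $y=z_0$ in type $(t)$ or $(n)$.} Modulo $M_{j-1}$ only the values at special points matter. There $T_\alpha f=f\circ\iota$, where $\iota$ exchanges the two special points of each line. Since $\iota$ commutes with $G$ and $F$, we have $f\circ\iota=f_{[z_\infty,\chi]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
If $v\in V^F$ then $F$ acts trivially on $\pi_0(G_{\phi(v)})$, so all signed orbits over $G\phi(v)$ are $F$-stable. By the Lang--Weil estimate, $|V^F|\ge q^c/2$ for large $q$. Thus for large $q$, Lemma~\ref{lemma:rank} provides an $F$-stable $\xi$ with $Df_\xi=0$ and $\xi':=(s_\alpha s_\beta)^m\xi\ne\xi$. Let $j$ be the common value of $t$ at $\xi$ and $\xi'$. Lemma~\ref{lemma:hecke} gives $f_\xi\equiv\pm f_{\xi'}$ modulo $M_{j-1}$. Both functions are supported where $t=j$. Hence $f_\xi=\pm f_{\xi'}$ and $\xi=\xi'$, a contradiction.
\end{proof}

We return to an arbitrary algebraically closed field. The first case of the next corollary contains the theorem of \cite{KP15}.

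\begin{corollary}\label{cor:odd}
Assume that $p\ne2$, or that $X$ is homogeneous and $\pi_0(B_x)$ has odd order for general $x\in X$. Then $W$ acts on the generic orbits, and hence on $\Bn(X)$.
\end{corollary}

\begin{proof}
Forgetting the sign commutes with $s_\alpha$, except at those $[y,\chi]$ where $y$ is a non-special point on a line $\Lambda=\pi_\alpha^{-1}(x)$ of type $(u)$ and $\chi$ does not extend to $G_x$. With $K=G_x^\circ$, such a $\chi$ defines a connected \'etale double cover of $K/K_y$. The map $K/K_y\to\Lambda\setminus\{z\}\cong\mathbb A^1$ is finite and bijective, so $\mathbb A^1$ has such a cover as well. This is impossible for $p\ne2$, and the first case follows from Theorem~\ref{thm:covers}.

If $z$ is a special and $y$ a non-special point of a line, then $\pi_0(G_z)$ is a subgroup of $\pi_0(G_x)$, which is a quotient of $\pi_0(G_y)$ by \eqref{eq:prod}. Moreover, $Gy$ is generic if $Gz$ is. In the second case, Lemma~\ref{lemma:raise} and induction on the codimension therefore show that all generic orbits have component groups of odd order. So they carry only the trivial sign, and Theorem~\ref{thm:covers} applies again.
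\end{proof}

\section{Conic subgroups}\label{s:conic}

\emph{In this section $p=2$, and $G$ is simple, adjoint and of rank $2$.} Thus $m=\dim G/B$ is $3$, $4$ or $6$.

Let $P=LP^u$ be a maximal parabolic subgroup with Levi subgroup $L\supset T$. We number the roots $\gamma_i$, $i\in\mathbb Z/2m$, in cyclic order, such that $\gamma_0$ and $\gamma_m$ are the roots of $L$ and $\gamma_1,\dots,\gamma_{m-1}$ are those of $P^u$. Put $U_i=U_{\gamma_i}$. The reflection in the Weyl group of $L$ maps $\gamma_i$ to $\gamma_{m-i}$.

For $0\le i\le m-1$ let $y_i\in G/B$ be the $T$-fixed point whose stabilizer has the roots $\gamma_{i-m+1},\dots,\gamma_i$. For $1\le i\le m-1$ let $\Lambda_i$ be the line through $y_{i-1}$ and $y_i$. Put also $\Lambda_0=Ly_0$ and $\Lambda_m=Ly_{m-1}$.

\begin{lemma}\label{lemma:bruhat}
The $P$-orbits in $G/B$ are the $Py_i$. One has $P_{y_i}=TU_0\cdots U_i$, and $Py_i$ has codimension $i$. The two lines through $y_i$ are $\Lambda_i$ and $\Lambda_{i+1}$. The stabilizers of $\Lambda_0$ and $\Lambda_m$ in $P$ are $L$ and $P$, respectively. For $1\le i\le m-1$ the stabilizer of $\Lambda_i$ is $P_{y_i}$, and it is transitive on $\Lambda_i\setminus\{y_i\}$.
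\end{lemma}

\begin{proof}
The first assertion is the Bruhat decomposition. The stabilizer of $\Lambda_i$ in $G$ is the parabolic subgroup with the roots $\gamma_{i-m},\dots,\gamma_i$. The rest follows by intersecting stabilizers with $P$, whose roots are $\gamma_0,\dots,\gamma_m$.
\end{proof}

We call $P$ \emph{admissible} unless $G$ has type $\sG_2$ and $\gamma_0$ is short. Put $N=U_2\cdots U_{m-2}$, a group of dimension $m-3$.

\begin{lemma}\label{lemma:psi}
If $P$ is admissible then $N$ is normal in $P$. The action of $P$ on $P/LN\cong U_1\times U_{m-1}$ defines a surjection $\psi\colon P\to\Aff(2)$ with kernel $N$ and $\psi(L)=\GL(2)$.

If $P$ is not admissible then $U_3$ is normal in $P$, the group $P^u/U_3$ is abelian, and it has no proper non-trivial $L'$-stable subgroup.
\end{lemma}

\begin{proof}
The level of a root of $P^u$ is the coefficient of the simple root which does not belong to $L$. The levels filter $P^u$ by normal subgroups of $P$, and the successive quotients are $L$-modules \cite[Expos\'e XXVI, Proposition 2.1]{SGA3}.

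If $G$ has type $\sA_2$ or $\gamma_0$ is long, then $\gamma_1$ and $\gamma_{m-1}$ are the roots of level one, so $N$ is normal. If $G$ has type $\sB_2$ and $\gamma_0$ is short, then all of $P^u$ has level one. The commutators of $U_2$ with $U_0$ and $U_4$ have structure constants $\pm2=0$, so $N=U_2$ is a submodule. In all admissible cases $P^u/N$ is thus an $L$-module with weights $\gamma_1$ and $\gamma_{m-1}$. These span a sublattice of index $1$ or $2$ in the root lattice. Since $p=2$, the homomorphism $L\to\GL(2)$ is bijective. This proves the first part.

If $P$ is not admissible, then $P^u/U_3$ is the quotient of level one. As an $L'$-module it has dimension $4$ and highest weight $3=1+2$, so it is simple by Steinberg's tensor product theorem. Let $E$ be a non-zero $L'$-stable subgroup. Applying operators $u-1$ with $u\in U_0$ repeatedly, we find a highest weight vector in $E$. The torus of $L'$ produces all its multiples. Hence $E$ contains the submodule generated by this vector.
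\end{proof}

Let $C_0\subset\SL(2)$ be the group of monomial matrices.

\begin{lemma}\label{lemma:C}
The set $C$ is a connected simple subgroup of $\Aff(2)$ of dimension $3$. It is transitive on the plane, and $C\cap\GL(2)=C_0$. Every connected simple subgroup $E\subset\Aff(2)$ of dimension $3$ with $E\cap\GL(2)=C_0$ is conjugate to $C$.
\end{lemma}

\begin{proof}
Identify $v\in\Bbbk^2$ with the quadratic form $q_v(a,b)=(v_1a+v_2b)^2+ab$. For $g\in\SL(2)$ one has $q_v((a,b)g)=q_{v'}(a,b)$ with $v'=gv+(\sqrt{g_{11}g_{12}},\sqrt{g_{21}g_{22}})$. So $C$ is a closed subgroup which projects bijectively onto $\SL(2)$. It is transitive because each $q_v$ is a product of two linear forms, necessarily of determinant $1$. The stabilizer of the origin is given by $g_{11}g_{12}=g_{21}g_{22}=0$ and equals $C_0$.

The group $E$ projects onto $\SL(2)$. The kernel is a finite $\SL(2)$-stable group of translations, hence trivial. So the element of $E$ over $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is an involution, and therefore has the form $v\mapsto uv+(\lambda,0)$. Here $\lambda\ne0$ since $u\notin C_0$. As $u$ and $C_0$ generate $\SL(2)$, the group $E$ is determined by $\lambda$. After conjugation by a homothety we have $\lambda=1$ and $E=C$.
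\end{proof}

The lines $av_1+bv_2=\sqrt{ab}$ are permuted by $C$ and form a smooth conic in the dual plane. This explains our terminology.

\begin{proposition}\label{prop:conic}
The group $H=\psi^{-1}(C)$ has $2m-1$ orbits in $G/B$. Exactly $m-1$ of them satisfy $t=0$, and these have pairwise different dimensions. They form one cycle of $s_\alpha s_\beta$, and the other $m$ orbits form a second cycle.
\end{proposition}

\begin{proof}
The $H$-orbits in $Py_i$ correspond to the $C$-orbits in $\Aff(2)/\psi(P_{y_i})$. Since $N$ is unipotent, $t$ can be computed there. By Lemma~\ref{lemma:bruhat}, this space consists of the pairs of a point and a direction if $i=0$, of the affine lines if $1\le i\le m-2$, and of the directions if $i=m-1$.

The group $C$ is transitive on points, and $C_0$ has two orbits on directions. It is also transitive on directions, and the stabilizer of the horizontal one acts on the lines $v_2=a$ by $a\mapsto g_{22}a$. Therefore, for $i\le m-2$, the set $Py_i$ consists of an open $H$-orbit $O_i$ with $t=0$ and an orbit $O'_i$ with $t=1$. The set $Py_{m-1}$ is a single orbit $O'_{m-1}$ with $t=1$. In particular, $\dim O_i=m-i$.

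The $P$-translates of $\Lambda_0$ lie in $Py_0$. Since $t$ is invariant, the corresponding involution fixes $O_0$ and $O'_0$. Likewise, the one corresponding to $\Lambda_m$ fixes $O'_{m-1}$. For $1\le i\le m-1$ the map $Py_{i-1}\to Py_i$, $gy_{i-1}\mapsto gy_i$, has the fibers $g\Lambda_i\setminus\{gy_i\}$. If $i\le m-2$ it induces a bijection on $H$-orbits. So the lines $g\Lambda_i$ have type $(u)$, and they give the exchanges $O_{i-1}\leftrightarrow O_i$ and $O'_{i-1}\leftrightarrow O'_i$. The line $\Lambda_{m-1}$ meets exactly three orbits. So it has type $(t)$, and its involution fixes $O_{m-2}$ and exchanges $O'_{m-2}$ with $O'_{m-1}$.

Thus the $\Wt$-orbits are $\{O_0,\dots,O_{m-2}\}$ and $\{O'_0,\dots,O'_{m-1}\}$. Each contains an element fixed by a generator, so $s_\alpha s_\beta$ is transitive on each.
\end{proof}

\section{Exceptional orbits}\label{s:exceptional}

\emph{From now until Proposition~\ref{prop:other}, $G$ is adjoint semisimple of rank $2$ with $S=\{\alpha,\beta\}$, and $X=G/H$ with $H$ connected. We assume that there is a generic orbit which is not fixed by $(s_\alpha s_\beta)^m$, and we denote its $\Wt$-orbit by $\cO$.}

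By Corollary~\ref{cor:odd} we have $p=2$. We regard the elements of $\cO$ as $H$-orbits in $G/B$. They are the vertices of a connected graph, in which $O$ and $s_\gamma O$ are joined by an edge labeled $\gamma$ whenever they are different. Put $n=|\cO|$.

The map which equips an orbit with the trivial sign commutes with $s_\gamma$, except at non-special points of lines of type $(n)$. In particular it does so along every edge. Hence it embeds $\cO$ into a single $\Wt$-orbit $\cOh$ of signed orbits.

\begin{lemma}\label{lemma:path}
One has $n<|\cOh|\le m$. The graph $\cO$ is a path, and one of its ends, denoted by $O^*$, consists of non-special points on lines of type $(n)$. Moreover,
\[
(m,n)\in\{(3,2),\ (4,3),\ (6,5),\ (6,4)\}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:covers} the braid relation holds on $\cOh$. Therefore neither the projection $\cOh\to\cO$ nor the embedding $\cO\to\cOh$ is equivariant.

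The projection fails to commute with $s_\gamma$ only at signed orbits which are fixed by $s_\gamma$. So the stabilizers of $\cOh$ in $W$ are non-trivial, and $|\cOh|\le|W|/2=m$.

Since the embedding is not equivariant, an orbit $O^*=Hy$ as in the statement exists. Then $\cOh$ contains $[y,\varepsilon|_{H_y}]$, whose sign is non-trivial by \eqref{eq:prod}. Hence $n<|\cOh|$. As $O^*$ is fixed by a generator, $\cO$ is a path with end $O^*$, and $s_\alpha s_\beta$ acts on it as an $n$-cycle. So $n$ does not divide $m$. Together with $n<m$ and $m\in\{2,3,4,6\}$ this gives the list.
\end{proof}

In particular, $G$ is simple.

\begin{lemma}\label{lemma:torus}
All $O\in\cO$ satisfy $t(O)=0$. Consequently, all edges come from lines of type $(u)$.
\end{lemma}

\begin{proof}
For $y=gB\in O$ let $T(O)$ be the image of $g^{-1}H_y^\circ g$ in $B/B^u=T$. This is a torus of dimension $t(O)$ which depends only on $O$. We claim that $T(s_\gamma O)=s_\gamma(T(O))$.

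Let $A$ be a maximal torus of $H_y$, and choose $g$ with $g^{-1}Ag\subseteq T$. Suppose that $A$ acts trivially on the $\gamma$-line through $y$. Then $T(O)\subseteq\ker\gamma$, and $A$ has the same image in $T$ for all points of the line. Since $t$ is invariant, both sides of the claim equal $T(O)$. Otherwise $A$ has exactly one more fixed point on the line, namely $y'=gs_\gamma B$. In each of the types $(g)$, $(u)$, $(t)$, $(n)$ we have $s_\gamma O=Hy'$, and the claim follows again.

Suppose now that $t>0$ on $\cO$. Then $T(O^*)=(\ker\gamma)^\circ$, where $\gamma$ is the simple root belonging to the lines of type $(n)$ through $O^*$. For $m=3,4,6$ the $W$-orbit of this torus has $3,2,3$ elements, respectively. By the claim this number divides $n$, which contradicts Lemma~\ref{lemma:path}.
\end{proof}

For $O\in\cO$ let $d(O)$ be the codimension of $Y(O)$. Thus $\dim O=m-c-d(O)$.

\begin{lemma}\label{lemma:distance}
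There is exactly one vertex with $d=0$, and $d$ is the distance from it. The end $O^\dagger\ne O^*$ of the path satisfies $d(O^\dagger)\ge2n-m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:torus}, $d$ changes by $\pm1$ along each edge. By Lemmas~\ref{lemma:raise} and \ref{lemma:torus}, every vertex with $d>0$ has a neighbor with smaller $d$. Any two vertices with $d=0$ are conjugate under $\Aut(\KK/\Bbbk)$. Hence they are conjugate under an automorphism of the path which preserves $d$ and the labels. A non-trivial automorphism would exchange either two adjacent edges or the two ends of an edge, and both are impossible. This proves the first assertion.

Walk from $O^*$ to the vertex with $d=0$. Each step leads from a special to a non-special point, so it carries a non-trivial sign to a non-trivial sign. Starting with $\varepsilon$, we obtain $d(O^*)+1$ elements of $\cOh$ with non-trivial sign. Hence $n+d(O^*)+1\le m$, and $d(O^\dagger)=n-1-d(O^*)\ge2n-m$.
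\end{proof}

\section{Irreducible subgroups}\label{s:irred}

We first rule out the subgroups which lie in no proper parabolic subgroup.

\begin{proposition}\label{prop:irred}
Under the assumptions of \S\ref{s:exceptional}, $H$ is contained in a proper parabolic subgroup of $G$.
\end{proposition}

\begin{proof}
Suppose not. A subgroup with non-trivial unipotent radical lies in a proper parabolic subgroup \cite{BT71}, and so does the centralizer of a non-trivial torus. Hence $H$ is semisimple, of rank $1$ or $2$. Let $y\in O^\dagger$. By Lemmas~\ref{lemma:torus} and \ref{lemma:distance}, the group $H_y^\circ$ is unipotent and
\begin{equation}\label{eq:dims}
\dim H_y\ge2n-m,\qquad\dim Hy\le2(m-n).
\end{equation}

If $H$ has rank $1$, the first inequality gives $2n-m\le1$, so $m=3$. Then $H$ yields a simple $\SL(2)$-module of dimension $3$. But for $p=2$ the dimension of a simple $\SL(2)$-module is a power of $2$.

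Let $H$ have rank $2$. Then a maximal connected unipotent subgroup has codimension at least $4$ in $H$, with equality only in type $\sA_1\times\sA_1$. By the second inequality in \eqref{eq:dims} we have $(m,n)=(6,4)$, the group $H$ has type $\sA_1\times\sA_1$, and $H_y^\circ$ is a maximal connected unipotent subgroup. After conjugation we may assume $T\subset H$ and $H_y^\circ=U_\gamma U_\delta$. The roots $\gamma$ and $\delta$ are orthogonal, because their reflections commute.

The closure of $Ty$ is a projective surface with a dense $T$-orbit. So its fixed points and its one-dimensional orbits are the vertices and edges of a polygon. A $T$-fixed point of $G/B$ has a neighborhood which is a $T$-module with pairwise non-proportional weights. Hence every $T$-stable irreducible curve is the closure of an orbit of a root subgroup, and it joins two fixed points $wB$ and $w'B$ such that $w'w^{-1}$ is a reflection. It follows that our polygon has an even number of vertices, hence at least four.

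On the other hand, all these vertices are fixed by $U_\gamma U_\delta$. Only three of the twelve Weyl chambers of $\sG_2$ make two given orthogonal roots positive. This is a contradiction.
\end{proof}

\section{Subgroups of parabolic subgroups}\label{s:other}

It remains to identify $H$ inside a parabolic subgroup, and then to pass from rank two to the general case.

\begin{proposition}\label{prop:other}
Under the assumptions of \S\ref{s:exceptional}, $H$ is conic.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:irred} we may assume $H\subseteq P$, with $P$ as in \S\ref{s:conic}. The stabilizer of a line in a Borel subgroup of $G$ is connected and solvable, so it has a fixed point on that line. Since a line of type $(n)$ exists, $H$ lies in no Borel subgroup. Hence the image of $H$ in $L$ contains $L'$. It follows that $R:=H^u$ equals $(H\cap P^u)^\circ$, and that $H/R$ has semisimple rank one.

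We first locate the path $\cO$. The line $\Lambda_m$ has type $(g)$. For $1\le i\le m-1$ and $g\in P$, the stabilizer of $g\Lambda_i$ in $H$ fixes $gy_i$. So a line of type $(n)$ through $O^*$ has the form $g_0\Lambda_0$ with $g_0\in P$, and $O^*\subseteq Py_0$.

Number the vertices $O^*=O_0,O_1,\dots,O_{n-1}=O^\dagger$. If $g\Lambda_i$ has type $(u)$ and $1\le i\le m-1$, then its special point is $gy_i$. By Lemmas~\ref{lemma:bruhat} and \ref{lemma:torus} and induction, the edge between $O_{i-1}$ and $O_i$ comes from a translate of $\Lambda_i$, and
\[
O_i\subseteq Py_i,\qquad\dim O_i=\dim O_0-i.
\]
Lemma~\ref{lemma:distance} now gives $d(O_i)=i$. Hence $Y(O_i)$ is the closure of $Py_i$.

Next we determine $R$. The stabilizer $H\cap{}^{g_0}L$ of $g_0\Lambda_0$ maps onto the normalizer of a torus in $\PGL(2)$, with diagonalizable kernel. So its identity component is a torus. Since $t(O_0)=0$, the points of $O_0$ have finite stabilizers. Therefore
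\begin{equation}\label{eq:R}
\dim H\le m,\qquad\dim R\le m-3.
\end{equation}
For $y\in O_{n-1}$ the group $H_y^\circ$ is unipotent of dimension $n-1$, and its image in $H/R$ has dimension at most one. Thus $\dim R_y\ge n-2$. This is a closed condition on $y$ defined over $\Bbbk$, so it holds on all of $Py_{n-1}$. In other words,
\[
\dim\bigl(R\cap{}^g(U_1\cdots U_{n-1})\bigr)\ge n-2\qquad\text{for all }g\in P.
\]
Multiplying $g$ by a representative of the reflection of $L$, we get the same bound for $R\cap{}^g(U_{m-n+1}\cdots U_{m-1})$. We intersect these two subgroups of $R$ and use \eqref{eq:R}:
\[
\dim\bigl(R\cap{}^g(U_{m-n+1}\cdots U_{n-1})\bigr)\ge2(n-2)-\dim R\ge2n-m-1.
\]
The last number is the dimension of $U_{m-n+1}\cdots U_{n-1}$. Hence $\dim R=m-3$, and $R$ contains all $P$-conjugates of that group.

We claim that $P$ is admissible and $R=N$. If $m=6$ then $R$ has dimension $3$ and contains $U_3$. Were $P$ not admissible, $R/U_3$ would be a proper non-trivial subgroup of the abelian group $P^u/U_3$, stable under $H$ and therefore under $L'$. This contradicts Lemma~\ref{lemma:psi}, so $P$ is admissible. If $n=m-1$ then $U_{m-n+1}\cdots U_{n-1}=N$, and $R=N$ follows. If $(m,n)=(6,4)$ then $R$ contains the normal subgroup of $P$ generated by $U_3$. The roots $\gamma_1,\gamma_3,\gamma_5$ are short, with $\gamma_1+\gamma_3=\gamma_2$ and $\gamma_3+\gamma_5=\gamma_4$. The corresponding structure constants are $\pm3\ne0$. So $R\supseteq U_2U_3U_4=N$, and the claim is proved.

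By \eqref{eq:R}, the group $E=\psi(H)$ is simple of dimension $3$. Conjugacy of subgroups over $\KK$ implies conjugacy over $\Bbbk$, so we may now assume $g_0=1$. The group $E\cap\GL(2)=\psi(H\cap L)$ lies in $\SL(2)$, since $E$ is perfect. Its image in $\PGL(2)$ is the normalizer of a maximal torus, and $\SL(2)\to\PGL(2)$ is bijective. After a further conjugation by $L$ we therefore have $E\cap\GL(2)=C_0$. By Lemma~\ref{lemma:C}, $E$ is conjugate to $C$. Hence $H=\psi^{-1}(E)$ is conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $X$ be arbitrary and let $x\in X$. The $B$-orbits in $P_Ix$ correspond to the $(P_I)_x$-orbits in $P_I/B=G_I/B_I$. This gives a surjection
\begin{equation}\label{eq:reduction}
\{H(x)\text{-orbits in }G_I/B_I\}\longrightarrow\{B\text{-orbits in }P_Ix\}
\end{equation}
which has finite fibers and preserves codimensions. It commutes with $s_\alpha$ and $s_\beta$. Indeed, the special points of a line depend only on the identity component of its stabilizer, and so does its type, up to the distinction between $(t)$ and $(n)$. In both of these types the involution sends the orbit of $z_0$ to that of $z_\infty$ and fixes the non-special orbit.

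Let $Q''\subseteq Q$ be the constructible set of orbits $Bx$ which are moved by $(s_\alpha s_\beta)^m$ but do not satisfy \eqref{eq:star}. Apply Lemma~\ref{lemma:torus} and Proposition~\ref{prop:other} to $H(x)\subseteq G_I$. They show that $Q''$ meets the set of $B$-orbits in any $P_I$-orbit in a subset of strictly smaller dimension. By the theorem on fiber dimensions, applied to the map from $Q$ to the space of $P_I$-orbits, $Q''$ is thin. So a generic orbit $O$ which does not satisfy \eqref{eq:star} is fixed by $(s_\alpha s_\beta)^m$, and then so is $Y(O)$.

Conversely, let $O=Bx$ be a generic orbit satisfying \eqref{eq:star}. By Proposition~\ref{prop:conic} and \eqref{eq:reduction}, the cycle of $s_\alpha s_\beta$ through $O$ consists of $m-1$ orbits of pairwise different dimensions. They therefore belong to $m-1$ different elements of $\Bn(X)$. Since $m\ge3$, the number $m-1$ does not divide $m$. So $(s_\alpha s_\beta)^m$ moves both $O$ and $Y(O)$.

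Finally, \eqref{eq:star} is a constructible condition. Hence it holds for $O$ if and only if it holds for a general point of $Y(O)$.
\end{proof}

\end{document}
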